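\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\D}{\pmb D}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\BPF}{BPF}
\DeclareMathOperator{\CBPF}{CBPF}
\DeclareMathOperator{\bN}{bN}
\DeclareMathOperator{\CbN}{CbN}

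\title[Basepoint free b-classes and Monge--Amp\`ere measures]{Basepoint free b-classes, intersection products and Monge--Amp\`ere measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C17; Secondary 14C30, 14T90, 32W20.}
\keywords{b-divisors, b-classes, basepoint free cycles, toroidal embeddings, Monge--Amp\`ere measures.}

\begin{document}

\begin{abstract}
Botero and Burgos Gil extended the top intersection product of nef toroidal b-divisors by continuity from the Cartier to the Weil case. We remove both the restriction to divisors and the toroidal hypothesis. On a smooth projective variety in characteristic zero, the product of basepoint free Cartier b-classes of arbitrary codimensions has a unique separately continuous extension to basepoint free Weil b-classes, which therefore span a graded ring. Joint continuity fails in general, but we prove it for toroidal b-classes of every codimension. The main tool is a Hodge-theoretic estimate that is uniform over all birational models. As an application, we attach Monge--Amp\`ere measures to tuples of basepoint free b-classes.
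\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A b-divisor records a divisor on every birational model of a variety. Two such objects cannot be multiplied in general, but they can under positivity assumptions. This was shown over a point by Boucksom, Favre and Jonsson \cite{BFJ}, and for the b-divisor of Jacobi forms by Burgos Gil, Kramer and K\"uhn \cite{BKK}. Botero and Burgos Gil \cite{BB} treated a smooth projective toroidal embedding whose boundary supports an ample divisor. Their main theorem extends the top intersection product continuously from nef Cartier to nef Weil toroidal b-divisors, and expresses it as an integral against a Monge--Amp\`ere measure. Dang and Favre \cite{DF2} constructed products of nef b-divisor classes with no toroidal hypothesis, and Xia \cite{Xi1,Xi2} did so on compact K\"ahler manifolds.

Cycles of higher codimension give rise to b-classes in the same way. They occur in the work of Aluffi \cite{Al} and in the study of dynamical degrees \cite{DF1}. Botero \cite{Bo} asked for a positivity condition under which such classes can be multiplied, and found one for toric varieties in terms of convex sets. To our knowledge, in all existing products of Weil b-classes every factor, with at most one exception, is built from divisors. The obstacle is that the constructions rest on concavity or on the negativity lemma, and these have no counterpart in higher codimension. Indeed, already for a positive b-class of codimension two on $\PP^4$, the self-intersection numbers of the incarnations can be unbounded below (Example~\ref{ex:diverge}).

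In this paper we prove the theorem of Botero and Burgos Gil in every codimension, and we determine what remains of it when the toroidal hypothesis is dropped.

To state the results, let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic zero, and let $\fX$ be its Riemann--Zariski space. The Weil and the Cartier b-classes of codimension $k$ form the spaces
\[
\bN^k(\fX)=\varprojlim_Y N^k(Y),\qquad \CbN^k(\fX)=\varinjlim_Y N^k(Y),
\]
where $Y$ runs over the smooth projective birational models over $X$ and $N^k(Y)$ is the space of real numerical classes. The first space carries the projective limit topology, called \emph{weak}, and contains the second. As a positivity condition we use the basepoint free cone of Fulger and Lehmann \cite{FL}. It is the nef cone when $k=1$. Unlike the dual of the pseudoeffective cone \cite{DELV}, it is stable under products. Following \cite{DF1}, the basepoint free Cartier b-classes form a cone $\CBPF^k(\fX)$, and $\BPF^k(\fX)$ denotes its weak closure.

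If $B$ is a reduced simple normal crossings divisor on $X$ with complement $U$, we can instead let $Y$ run over the toroidal models of $(X,U)$. We then write $\fX_U$ in place of $\fX$. A toroidal b-divisor $\D$ is described by a conical function $g_{\D}$ on the cone complex of $B$, and we let $\Sph$ be the compact cross-section $\{g_B=1\}$.

\begin{theointro}\label{thm:A}
Let $X$ be as above, and let $B$ be any reduced simple normal crossings divisor on $X$.
\begin{enumerate}
\item For all $k$ and $l$, the intersection product of basepoint free Cartier b-classes has a unique separately continuous extension
\[
\BPF^k(\fX)\times\BPF^l(\fX)\longrightarrow\BPF^{k+l}(\fX).
\]
With this product, the basepoint free Weil b-classes span a commutative and associative graded $\R$-algebra.
\item The same holds on $\fX_U$, and there the product is jointly continuous.
\item Let $\alpha_1,\dots,\alpha_r$ be basepoint free Weil b-classes, all on $\fX$ or all on $\fX_U$, whose codimensions add up to $n-1$. There is a positive measure $\mu_{\alpha_1,\dots,\alpha_r}$ on $\Sph$ such that, for every nef Weil toroidal b-divisor $\D$,
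\[
\D\cdot\alpha_1\cdots\alpha_r=\int_{\Sph}g_{\D}\,d\mu_{\alpha_1,\dots,\alpha_r}.
\]
\end{enumerate}
\end{theointro}

These statements are Theorems \ref{thm:product}, \ref{thm:toroidal} and \ref{thm:MA}. When all factors are divisors, parts (2) and (3) give back the main theorem of \cite{BB}, and the product in part (1) is that of \cite{DF2}. The continuity in part (1) cannot be strengthened to joint continuity: this fails for every $X$ and every pair of positive complementary codimensions (Example~\ref{ex:joint}).

Part (1) follows from an approximation theorem (Theorem~\ref{thm:approx}). Fix a very ample divisor $\omega$ on $X$, and put $\deg\alpha=(\alpha\cdot\omega^{n-k})/(\omega^n)$ for $\alpha$ of codimension $k$.

\begin{theointro}\label{thm:B}
For every $\alpha\in\BPF^k(\fX)$ there is a sequence $\alpha_i\in\CBPF^k(\fX)$ such that
\[
\sup\bigl\{|(\alpha-\alpha_i)\cdot\beta| : \beta\in\CBPF^{n-k}(\fX),\ \deg\beta\le1\bigr\}\longrightarrow0.
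\]
\end{theointro}

In particular, $\BPF^k(\fX)$ lies in the Banach space $\mathrm N^{k,\vee}_{\BPF}(\fX)$ of \cite{DF1}. For $k=1$ this inclusion is due to Dang and Favre, who also ask in the introduction of \cite{DF2} for approximation results when $k\ge2$.

Both theorems rest on a statement about a single projective manifold (Theorem~\ref{thm:order}). If $\alpha_1,\dots,\alpha_N$ and $\beta_1,\dots,\beta_N$ are positive classes of complementary codimensions and of degree at most one, and if
\[
\deg(\alpha_i\cdot\beta_j)-\deg(\alpha_j\cdot\beta_i)\ge\delta>0\qquad\text{for all } i<j,
\]
then $N$ is bounded in terms of $n$ and $\delta$ alone. By Grothendieck's double limit argument \cite{Gr}, this is what is needed to interchange weak limits. To prove the bound we pass to averages of the given classes, and construct one polarization for which all these averages have bounded Hodge norm. Hilbert's inequality then limits their number.

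The construction of this polarization uses several known ideas. We select a linear system satisfying a variant of Mumford's linear stability \cite{Mu}, and give it a balanced basis by a Kempf--Ness argument in the manner of Zhang \cite{Zh}. This yields inequalities between intersection numbers. We turn them into pointwise inequalities by the theorem of Fang and Ma \cite{FM}, which extends Chen's work on the J-equation \cite{Ch}. These analytic tools are the reason why we work in characteristic zero. Joint continuity in the toroidal case needs a separate argument, which may be seen as a smoothed form of the displacement rule of Fulton and Sturmfels \cite{FS}.

Here is the plan of the paper. In Section~\ref{sec:dom} we bound a positive class by a power of a divisor. In Section~\ref{sec:hodge} we deduce the bound on $N$. Section~\ref{sec:bclasses} collects the facts about basepoint free b-classes that we need. In Section~\ref{sec:inter} we construct the product and prove its continuity properties. Section~\ref{sec:appl} contains the Monge--Amp\`ere measures, the comparison with \cite{DF2}, and two examples.

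\section{Domination of positive classes}\label{sec:dom}

In this section and the next, $Y$ is a connected complex projective manifold of dimension $n=k+m$, with $k,m\ge1$. The letter $C$ denotes a positive constant that depends only on $n$ and may change from line to line. We put $\ddc=\frac{i}{2\pi}\partial\bar\partial$, and we omit pull-backs from the notation. A class in $H^{k,k}(Y,\R)$ is called \emph{positive} if it contains a smooth closed strongly positive form. We fix a positive class $\alpha$ and such a form $T\in\alpha$.

\subsection{Semistable linear systems}

Fix a line bundle $L$ and a very ample line bundle $A$ on $Y$. For a subspace $W\subseteq H^0(Y,L)$ of dimension $r\ge1$, let $\Gamma_W\subseteq Y\times\PP^{r-1}$ be the graph of the rational map defined by $W$. Let $M_W$ be the restriction of $A\boxtimes\mathcal O(1)$ to $\Gamma_W$. It is very ample, and $M_W=L+A-E_W$, where $E_W$ is the effective divisor cut out by the base ideal of $W$. Put
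\[
e_\alpha(W)=\alpha\cdot M_W^m,\qquad e(W)=M_W^n,\qquad e_\alpha(0)=e(0)=0.
\]
If $0\ne W'\subseteq W$, then $M_W-M_{W'}$ is effective on a common resolution. Hence $e_\alpha$ and $e$ are nondecreasing functions of $W$.

\begin{Def}
Let $\kappa>0$. A nonzero subspace $W$ is \emph{$(\alpha,\kappa)$-semistable} if
\[
e_\alpha(W)-e_\alpha(W')\le\kappa\dim(W/W')\qquad\text{for every subspace } W'\subseteq W.
\]
\end{Def}

Let $a\in c_1(A)$ be the Fubini--Study form given by a basis of $H^0(Y,A)$. A basis $s=(s_1,\dots,s_r)$ of $W$ defines the form $\theta_s=a+s^*\omega_{\mathrm{FS}}$ on $\Gamma_W$, which represents $M_W$.

\begin{prop}\label{prop:balanced}
Let $W$ be $(\alpha,\kappa)$-semistable and put $\kappa'=2^{m+3}\kappa$. Then $W$ has a basis $s$ such that
\[
\int_{\Gamma_W}\frac{|\langle s,v\rangle|^2}{|s|^2}\;T\wedge\theta_s^m\le\kappa'\qquad\text{for every unit vector } v\in\C^r.
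\]
\end{prop}

\begin{proof}
We work on a resolution $Y'$ of $\Gamma_W$. Start with any basis $s$ and write $\theta=\theta_s$. For a bounded $\theta$-psh function $\varphi$, the measure $\sigma_\varphi=T\wedge(\theta+\ddc\varphi)^m$ is positive and has mass $e_\alpha(W)$. For smooth $\varphi$ put
\[
J(\varphi)=\frac1{m+1}\sum_{j=0}^m\int\varphi\;T\wedge(\theta+\ddc\varphi)^j\wedge\theta^{m-j}.
\]
By Stokes' formula, the derivative of $J$ at $\varphi$ is $\sigma_\varphi$, and $J(\varphi)\ge\int\varphi\,\sigma_\varphi$ when $\varphi$ is $\theta$-psh.

For $g\in\mathrm{GL}_r(\C)$ let $\varphi_g=\log(|gs|^2/|s|^2)$, so that $\theta+\ddc\varphi_g=\theta_{gs}$. We shall minimize
\[
G(g)=J(\varphi_g)-\kappa'\log|\det g|^2
\]
over the invertible matrices of operator norm at most one. Up to a unitary factor on the left, which does not affect $G$, such a matrix is $e^{-t\xi}$ with $t\ge0$ and $\xi$ positive semidefinite of trace one. The function $t\mapsto G(e^{-t\xi})$ is convex. Indeed, $\varphi(z,y)=\varphi_{e^{-z\xi}}(y)$ is $\theta$-psh on $\C\times Y'$ and depends on $z$ only through its real part, and $\ddc$ of $z\mapsto J(\varphi(z,\cdot))$ is the fibre integral of the positive form $T\wedge(\theta+\ddc\varphi)^{m+1}/(m+1)$.

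We first show that $G(e^{-t\xi})\to+\infty$ as $t\to\infty$, for each $\xi$. After a unitary change of basis, $\xi$ is diagonal with entries $\lambda_i\ge0$. Write $\varphi=\varphi_{e^{-t\xi}}\le0$. For $\tau\ge0$, let $W_\tau$ be spanned by the $s_i$ with $\lambda_i\le\tau$, and let $\nu(\tau)=\dim(W/W_\tau)$. Then $\int_0^\infty\nu(\tau)\,d\tau=1$. We claim that there is $b>0$, independent of $t$ and $\tau$, such that
\begin{equation}\label{eq:sublevel}
\sigma_\varphi\{\varphi<-4t\tau-2b\}\le2^{m+1}\kappa\,\nu(\tau).
\end{equation}
If $W_\tau=W$, then $\varphi\ge-2t\tau$ and the set is empty. If $W_\tau=0$, the claim follows from $e_\alpha(W)\le\kappa r$. In the remaining case consider the $\theta$-psh function
\[
\psi=\log\Bigl(\sum_{\lambda_i\le\tau}|s_i|^2\Big/|s|^2\Bigr)\le\varphi+2t\tau .
\]
On $\{\psi>-\infty\}$ the smooth measure $\sigma_\psi$ has mass $e_\alpha(W_\tau)$. Only finitely many functions $\psi$ occur, so we can choose $b$ with $\sigma_\psi\{\psi>-b\}\ge e_\alpha(W_\tau)-\kappa$ for all of them. The function $u=\max(\varphi/2-b,\psi)$ is bounded and $\theta$-psh. On the open set $\{\psi>-b\}$ it equals $\psi$. On the open set $\{\varphi<-4t\tau-2b\}$ we have $\psi<\varphi/2-b$, so there $u=\varphi/2-b$ and $\sigma_u\ge2^{-m}\sigma_\varphi$. The two sets are disjoint, and hence
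\[
2^{-m}\sigma_\varphi\{\varphi<-4t\tau-2b\}\le e_\alpha(W)-e_\alpha(W_\tau)+\kappa\le2\kappa\,\nu(\tau).
\]
This proves \eqref{eq:sublevel}. Integrating in $\tau$ gives
\[
-J(\varphi)\le\int_0^\infty\sigma_\varphi\{\varphi<-y\}\,dy\le2b\,e_\alpha(W)+\kappa't.
\]
Since $\log|\det e^{-t\xi}|^2=-2t$, we obtain $G(e^{-t\xi})\ge\kappa't-2b\,e_\alpha(W)$.

Now $G(1)=0$. By convexity in $t$ and compactness of the set of $\xi$, there is $t_0$ such that $G(e^{-t\xi})>0$ for all $\xi$ and all $t\ge t_0$. So $G$ attains its minimum at some $g$. Let $\xi$ be the orthogonal projection onto a unit vector $v$. For $t\ge0$ the matrix $e^{-t\xi}g$ has norm at most one, so
\[
0\le\frac{d}{dt}\Big|_{t=0}G(e^{-t\xi}g)=2\kappa'-2\int\frac{|\langle gs,v\rangle|^2}{|gs|^2}\;T\wedge\theta_{gs}^m.
\]
Thus $gs$ is the required basis.
\end{proof}

\subsection{Numerical domination}

The next step is a B\'ezout inequality localized near the diagonal. Its constant does not depend on the dimension of $W$.

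\begin{prop}\label{prop:numerical}
Let $W$ be $(\alpha,\kappa)$-semistable, and let $Y'$ be a projective resolution of $\Gamma_W$. Then
\[
\alpha\cdot V\le C\kappa\;M_W^k\cdot V\qquad\text{for every subvariety } V\subseteq Y'\text{ of dimension }k.
\]
\end{prop}

\begin{proof}
By the projection formula we may take $V$ to be a subvariety of $\Gamma=\Gamma_W$. Choose $s$ as in Proposition~\ref{prop:balanced}. Embed $Y\times\PP^{r-1}$ in a projective space $\PP$ using the basis of $H^0(Y,A)$ and the Segre map, so that $\omega_{\mathrm{FS}}|_\Gamma=\theta_s$. On $\PP\times\PP$ consider
\[
\Theta=\omega_{\mathrm{FS}}\oplus\omega_{\mathrm{FS}},\qquad c(x,y)=\frac{|\langle x,y\rangle|^2}{|x|^2|y|^2}.
\]
The function $c$ is multiplicative under the Segre map and is at most one. Therefore Proposition~\ref{prop:balanced} gives
\begin{equation}\label{eq:local}
\int_\Gamma c(\,\cdot\,,y)\;T\wedge\theta_s^m\le\kappa'\qquad\text{for every } y\in\Gamma.
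\end{equation}

Since $1-c=|x\wedge y|^2/(|x|^2|y|^2)$, we have $\Theta+\ddc\log(1-c)\ge0$. Fix a smooth function $\chi\colon[0,1]\to[0,1]$ equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$, and put $u=\chi(c)\log(1-c)$. The forms $dc$ and $\ddc c$ are bounded independently of $\dim\PP$, because two points with a tangent vector at each lie in a linear subspace of dimension at most three. Hence $C_1\Theta+\ddc u\ge0$ for an absolute constant $C_1$.

The poles of $u$ meet $\Gamma\times V$ in the diagonal $\Delta_V$, which has codimension $n$ in $\Gamma\times V$. By \cite[III.4.5, III.4.9]{De}, the closed positive current
\[
S=(C_1\Theta+\ddc u)^n\wedge[\Gamma\times V]
\]
of bidimension $(k,k)$ is well defined and is cohomologous to $S_0=(C_1\Theta)^n\wedge[\Gamma\times V]$. The Lelong number of such a product is at least the product of the Lelong numbers of its factors \cite[III.7.9]{De}. So $S$ has Lelong number at least one at every point of $\Delta_V$, and hence $S\ge[\Delta_V]$ by \cite[III.8]{De}.

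Pull $T$ back from the first factor. The measures $T\wedge S$ and $T\wedge S_0$ have the same total mass and agree on the open set $\{c<1/2\}$. Consequently
\[
\alpha\cdot V\le\int_{\{c\ge1/2\}}T\wedge S=\int_{\{c\ge1/2\}}T\wedge S_0
\le2C_1^n\binom nk\int_{y\in V}\Bigl(\int_\Gamma c(\,\cdot\,,y)\,T\wedge\theta_s^m\Bigr)\theta_s^k .
\]
We conclude by \eqref{eq:local}.
\end{proof}

\subsection{Pointwise domination}

We use the following case of the numerical criterion of Fang and Ma.

\begin{theorem}[{\cite[Theorem 1.10]{FM}}]\label{thm:FM}
Let $M$ be a K\"ahler class on $Y$, let $\mu$ be a smooth positive volume form, and let $\Lambda$ be a smooth closed real $(k,k)$-form such that $\Lambda-\rho^k$ is positive for some K\"ahler form $\rho$. Let $\kappa>0$, and assume that
\[
\int_Ve^M\bigl(\kappa-[\Lambda]-[\mu]\bigr)
\]
vanishes for $V=Y$ and is positive for every subvariety $V\subsetneq Y$. Then there is a K\"ahler form $\Omega\in M$ with
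\[
\kappa\,\frac{\Omega^n}{n!}=\Lambda\wedge\frac{\Omega^m}{m!}+\mu .
\]
\end{theorem}

\begin{cor}\label{cor:pointwise}
Let $M$ be an ample real class and let $c>0$. Assume that $\alpha\cdot V\le c\,M^k\cdot V$ for all subvarieties $V$ of dimension $k$. Then there is a K\"ahler form $\Omega\in M$ with $|T|_\Omega\le Cc$ at every point.
\end{cor}

\begin{proof}
Choose a K\"ahler form $\rho\in M$, and put $\Lambda=T+c\rho^k$ and $\kappa=3c\,n!$. If $V$ has dimension $d\ge k$, then $M^{d-k}\cdot V$ is the class of an effective real cycle. Thus
\[
\frac{[\Lambda]\cdot M^{d-k}\cdot V}{(d-k)!}\le2c\,M^d\cdot V<\kappa\,\frac{M^d\cdot V}{d!}.
\]
The case $V=Y$ allows us to choose $\mu$ with the total mass required in Theorem~\ref{thm:FM}. The other hypotheses then hold, and we get $T\wedge\Omega^m\le3c\,m!\,\Omega^n$. The norm of a positive form is bounded by a dimensional constant times its trace.
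\end{proof}

\section{Hodge norms and ordered families}\label{sec:hodge}

We now prove the uniform estimate announced in the introduction. Corollary~\ref{cor:pointwise} produces a different metric for each class. Hodge theory allows us to forget the metrics and to remember only their cohomology classes.

\subsection{Comparison of polarizations}

Let $\Omega$ be a K\"ahler form with class $M$. The \emph{Hodge norm} of $\gamma\in H^*(Y,\R)$ is given by
\[
\|\gamma\|_M^2=\min\int_Y|\Phi|_\Omega^2\,\frac{\Omega^n}{n!},
\]
where $\Phi$ runs over the smooth closed forms in $\gamma$. It is the $L^2$ norm of the harmonic representative, so it is a Euclidean norm. By the Hodge--Riemann relations it can be computed from the cup product and the Hodge and Lefschetz decompositions. Hence \emph{it depends only on $M$}. For classes of complementary degrees we have $|\gamma\cdot\gamma'|\le\|\gamma\|_M\|\gamma'\|_M$.

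\begin{lemma}\label{lem:common}
Let $M_1,\dots,M_q$ be ample real classes with average $\overline M$, and let $v>0$ and $0<\eta\le1/2$. Assume that
\[
M_p^n\ge(1-\eta)v\quad\text{and}\quad M_{p_1}\cdots M_{p_n}\le v\qquad\text{for all } p,p_1,\dots,p_n.
\]
Let $c>0$, and let $\alpha$ be a positive class such that, for some $p$, we have $\alpha\cdot V\le c\,M_p^k\cdot V$ for all subvarieties $V$ of dimension $k$. Then
\[
\|\alpha\|_{\overline M}^2\le Cc^2(1+q^{2n}\eta)\,v.
\]
\end{lemma}

\begin{proof}
Choose $T\in\alpha$ and $\Omega\in M_p$ as in Corollary~\ref{cor:pointwise}. Put $t=1/(2q)$ and write $\overline M=tM_p+(1-t)M'$. The class $M'$ is a convex combination of $M_1,\dots,M_q$, so $M'^n\ge(1-\eta)v$ by the Khovanskii--Teissier inequalities. By Yau's theorem \cite{Ya} there is a K\"ahler form $\Omega'\in M'$ with $\Omega'^n=b\,\Omega^n$, where $b=M'^n/M_p^n\ge1-\eta$. The eigenvalues $\lambda_j$ of $\Omega'$ with respect to $\Omega$ satisfy
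\[
\int_Y\sum_j(\lambda_j-1-\log\lambda_j)\,\Omega^n=n\,M'\cdot M_p^{n-1}-(n+\log b)\,M_p^n\le(n+2)\eta v.
\]
Each summand on the left is nonnegative. So the set $G$ where all $\lambda_j\ge1/2$ satisfies $\int_G\Omega^n\ge(1-C\eta)v$.

Let $\overline\Omega=t\Omega+(1-t)\Omega'\in\overline M$. The concavity of $\log\det$ gives $\overline\Omega{}^n\ge(1-\eta)\Omega^n$. Since $\overline M{}^n\le v$, it follows that $\int_{Y\setminus G}\overline\Omega{}^n\le C\eta v$. On $G$ we have $\overline\Omega\ge\Omega/2$, hence $|T|_{\overline\Omega}\le Cc$. Everywhere we have $\overline\Omega\ge t\Omega$, hence $|T|_{\overline\Omega}\le Cc\,q^k$. It remains to integrate $|T|^2_{\overline\Omega}$ over $G$ and over its complement.
\end{proof}

\subsection{The length of an ordered family}

\begin{theorem}\label{thm:order}
For every $n\ge2$ and $\delta>0$ there is an integer $N=N(n,\delta)$ with the following property. Let $Y$ be a complex projective manifold of dimension $n$ with a nef and big line bundle $\omega$. For $1\le i\le N$, let $\alpha_i\in H^{k,k}(Y,\R)$ and $\beta_i\in H^{m,m}(Y,\R)$ be positive classes with $\alpha_i\cdot\omega^m\le\omega^n$ and $\beta_i\cdot\omega^k\le\omega^n$. Then there are $i<j$ such that
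\[
\alpha_i\cdot\beta_j-\alpha_j\cdot\beta_i<\delta\,\omega^n.
\]
\end{theorem}

\begin{proof}
Put $c=1/(24\,n!)$. Let $q\ge2$ be an integer, to be chosen at the end in terms of $n$ and $\delta$. Let $h$ be the least integer greater than $q^{2n+1}/(3c^2)$, and put $N=q^h$. Assume that $\alpha_i\cdot\beta_j-\alpha_j\cdot\beta_i\ge\delta\,\omega^n$ for all $i<j$.

\smallskip
\emph{Step 1: a bounded convex function.}
Fix a very ample $A$ and use the notation of Section~\ref{sec:dom} with $L=\ell\omega$. Put $D=\ell^n\omega^n$. As $\omega$ is nef and big, $h^0(Y,L)\sim D/n!$. We can therefore fix $\ell$ so large that
\[
12cD\le h^0(Y,L)\le D,\qquad n\le3cD,
\]
and that all the numbers $(L+A)^n$, $\ell^k\alpha_i\cdot(L+A)^m$ and $\ell^m\beta_i\cdot(L+A)^k$ are at most $2D$. For a convex combination $(\alpha,\beta)$ of the pairs $(\alpha_i,\beta_i)$ and a subspace $W\subseteq H^0(Y,L)$, define
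\[
Q_{\alpha,\beta}(W)=\frac1D\Bigl(\dim W-c\,\bigl(e(W)+\ell^ke_\alpha(W)+\ell^me_\beta(W)\bigr)\Bigr),\qquad
F(\alpha,\beta)=\max_WQ_{\alpha,\beta}(W).
\]
The powers of $M_W$ push forward to effective integral cycles on $Y$ of bounded degree. Hence $Q_{\alpha,\beta}$ takes finitely many values, and the maximum exists. Taking $W=H^0(Y,L)$ for the lower bound, we find $6c\le F\le1$. Since $Q_{\alpha,\beta}(W)$ is affine in $(\alpha,\beta)$, the function $F$ is convex.

\smallskip
\emph{Step 2: passing to averages.}
For $0\le j\le h$, divide $\{1,\dots,N\}$ into $q^j$ intervals of equal length. Attach to each interval the average of the pairs $(\alpha_i,\beta_i)$ over it, and let $F_j$ be the mean of $F$ over these $q^j$ averages. Since $0\le F_j\le1$, we have $F_{j+1}-F_j\le1/h$ for some $j$. So there is an interval, with average $(\alpha,\beta)$, whose $q$ consecutive subintervals have averages $(\bar\alpha_p,\bar\beta_p)$ satisfying
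\[
\frac1q\sum_{p=1}^qF(\bar\alpha_p,\bar\beta_p)\le F(\alpha,\beta)+\frac1h .
\]
By bilinearity,
\begin{equation}\label{eq:ordered}
\bar\alpha_p\cdot\bar\beta_{p'}-\bar\alpha_{p'}\cdot\bar\beta_p\ge\delta\,\omega^n\qquad\text{for } p<p'.
\end{equation}
Write $Q_p=Q_{\bar\alpha_p,\bar\beta_p}$, and let $W$ maximize $Q_{\alpha,\beta}$. Then $\dim W\ge6cD$. The numbers $F(\bar\alpha_p,\bar\beta_p)-Q_p(W)$ are nonnegative and have mean at most $1/h$. Hence each of them is at most $q/h$.

\smallskip
\emph{Step 3: semistable subspaces.}
Let $W_p$ maximize $Q_p(W')+\dim W'/D$ among the subspaces $W'\subseteq W$. Comparison with $W$ gives
\[
\dim(W/W_p)\le D\bigl(Q_p(W_p)-Q_p(W)\bigr)\le qD/h<6cD,
\]
so $W_p\ne0$. Now compare $W_p$ with its own subspaces, using that $e$, $e_{\bar\alpha_p}$ and $e_{\bar\beta_p}$ are nondecreasing. This shows that $W_p$ is $(\bar\alpha_p,2c^{-1}\ell^{-k})$-semistable and $(\bar\beta_p,2c^{-1}\ell^{-m})$-semistable.

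The inequality $Q_{\alpha,\beta}(W_p)\le Q_{\alpha,\beta}(W)$ gives $c\,(e(W)-e(W_p))\le qD/h$. Moreover $M_W$ is very ample and has at least $\dim W$ independent sections. The classical lower bound for the degree of a nondegenerate variety gives $e(W)\ge\dim W-n\ge3cD$. By the choice of $h$,
\begin{equation}\label{eq:close}
M_{W_p}^n>(1-q^{-2n})\,M_W^n .
\end{equation}

\smallskip
\emph{Step 4: one Hodge norm for all the averages.}
Let $Y'$ be a common projective resolution of $\Gamma_W$ and the $\Gamma_{W_p}$, and let $H$ be ample on $Y'$. For small $\varepsilon>0$ put
\[
M_p=\ell^{-1}M_{W_p}+\varepsilon H,\qquad v=(\ell^{-1}M_W+\varepsilon H)^n\le3\,\omega^n.
\]
Since $M_W-M_{W_p}$ is effective, all top products of the $M_p$ are at most $v$. By \eqref{eq:close} we have $M_p^n\ge(1-q^{-2n})v$ if $\varepsilon$ is small. Proposition~\ref{prop:numerical} gives
\[
\bar\alpha_p\cdot V\le C\,M_p^k\cdot V,\qquad\bar\beta_p\cdot V'\le C\,M_p^m\cdot V'
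\]
for all subvarieties $V,V'\subseteq Y'$ of dimensions $k$ and $m$. Lemma~\ref{lem:common}, with $\eta=q^{-2n}$, now yields
\[
\|\bar\alpha_p\|^2_{\overline M}\le C\,\omega^n,\qquad\|\bar\beta_p\|^2_{\overline M}\le C\,\omega^n\qquad(1\le p\le q).
\]
Here $C$ does not depend on $q$.

\smallskip
\emph{Step 5: Hilbert's inequality.}
The matrix with entries $1/(p'-p)$ off the diagonal and $0$ on it has operator norm at most $\pi$ \cite[Theorem 294]{HLP}. We apply this to each coordinate in an orthonormal basis of $H^{2k}(Y',\R)$, viewing the $\bar\beta_p$ as linear forms on that space. Together with \eqref{eq:ordered}, this gives
\[
\delta\,\omega^n\,q(\log q-1)\le\delta\,\omega^n\sum_{p<p'}\frac1{p'-p}\le\sum_{p\ne p'}\frac{\bar\alpha_p\cdot\bar\beta_{p'}}{p'-p}\le\pi Cq\,\omega^n .
\]
This is a contradiction once $\log q>1+\pi C/\delta$.
\end{proof}

\begin{rem}
For $\delta\le1$ the proof gives $N(n,\delta)\le\exp\exp(C/\delta)$.
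\end{rem}

\section{Basepoint free b-classes}\label{sec:bclasses}

From now on the base field is algebraically closed of characteristic zero, $X$ is a smooth projective variety of dimension $n\ge2$, and $\omega$ is a very ample divisor on $X$. We recall the basepoint free cones and transfer Theorem~\ref{thm:order} to them.

\subsection{Basepoint free classes}

Let $Y$ be a smooth projective variety of dimension $n$. The cone $\BPF^k(Y)\subseteq N^k(Y)$ is the closed convex cone generated by the classes $f_*(H_1\cdots H_{k+d})$, where $f\colon Y'\to Y$ is projective and flat of relative dimension $d$ and the $H_i$ are ample. The following facts are due to Fulger and Lehmann \cite{FL} and to Dang \cite{Da}. They are collected in \cite[\S1.2]{DF1}.

\begin{theorem}\label{thm:bpf}
The cone $\BPF^k(Y)$ spans $N^k(Y)$, and its elements are nef and pseudoeffective. For $k=1$ it is the nef cone. Products and pull-backs of basepoint free classes are basepoint free. Moreover, there is a constant $C_n$ such that
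\[
C_n\,\frac{\alpha\cdot L^{n-k}}{L^n}\,L^k-\alpha
\]
is pseudoeffective for all $\alpha\in\BPF^k(Y)$ and all nef and big $L$.
\end{theorem}

We call a class \emph{elementary} if it is a nonnegative combination of classes $f_*(H_1\cdots H_k)$, where $f\colon Y'\to Y$ is a finite surjective morphism of varieties and the $H_i$ are very ample.

\begin{lemma}\label{lem:elementary}\
\begin{enumerate}
\item Every class in $\BPF^k(Y)$ is a limit of elementary classes.
\item An elementary class is represented by an effective real cycle that meets properly each member of a given finite set of subvarieties.
\item Over $\C$, finitely many elementary classes become positive after pull-back by a suitable generically finite surjection $\widetilde Y\to Y$ from a projective manifold.
\end{enumerate}
In \textup{(3)}, each class is viewed in cohomology by means of its given expression.
\end{lemma}

\begin{proof}
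(1) Consider a generator $f_*(H_1\cdots H_{k+d})$, where we may take the $H_i$ very ample. Passing to irreducible components, we may assume that $Y'$ is a variety of dimension $n+d$ and replace flatness by the condition that all fibres have dimension at most $d$. Suppose that $d\ge1$. Containing a given subvariety of positive dimension imposes more than $n$ conditions on the members of $|(n+1)H_{k+d}|$. Since $\dim Y=n$, a general member contains no $d$-dimensional component of a fibre. We replace $Y'$ by this member and conclude by induction on $d$.

(2) Take general members of the linear systems $|H_i|$.

(3) Let $g\colon Y^\sharp\to Y$ be the normalization of $Y$ in a finite Galois extension, with group $G$, that contains the function fields of all the $Y'$ involved. Then $g$ factors through each $Y'$, and $g^*$ identifies $H^*(Y,\R)$ with $H^*(Y^\sharp,\R)^G$. Hence $\sum_{\sigma\in G}\sigma^*(H_1\cdots H_k)=g^*\gamma$ for some $\gamma$. Pushing forward to $Y$ shows that $\gamma$ is a positive multiple of $f_*(H_1\cdots H_k)$. On a resolution $\widetilde Y$ of $Y^\sharp$, the line bundles $\sigma^*H_i$ are globally generated, so they are represented by semipositive forms.
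\end{proof}

\subsection{Weil and Cartier b-classes}

A \emph{model} is a smooth projective variety with a birational morphism to $X$. Let $B=\sum_{i\in I}B_i$ be a reduced simple normal crossings divisor, with complement $U$ and cone complex $\Pi$. The \emph{toroidal models} are those given by smooth projective subdivisions of $\Pi$. Such subdivisions are cofinal among all rational subdivisions.

We write $\fY$ for either $\fX$ or $\fX_U$. The spaces $\CbN^k(\fY)\subseteq\bN^k(\fY)$ are defined as in the introduction, using all models or the toroidal ones. The cone $\CBPF^k(\fY)$ is the union of the cones $\BPF^k(Y)$, and $\BPF^k(\fY)$ is its weak closure.

A Cartier b-class can be multiplied with a Weil b-class, and this product is weakly continuous in the Weil factor. It identifies $\bN^k(\fY)$ with the algebraic dual of $\CbN^{n-k}(\fY)$, and the weak topology with that of pointwise convergence; see \cite[\S2.1]{DF1}. In particular $\deg\alpha=(\alpha\cdot\omega^{n-k})/(\omega^n)$ is weakly continuous. Theorem~\ref{thm:bpf} implies
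\begin{equation}\label{eq:bezout}
0\le\deg(\alpha\cdot\beta)\le C_n\deg\alpha\,\deg\beta
\end{equation}
for basepoint free Cartier b-classes $\alpha$ and $\beta$ of any codimensions. By continuity, this remains true if one of them is Weil.

\begin{Def}
Let $\cB^k=\{\alpha\in\CBPF^k(\fY):\deg\alpha\le1\}$. For $\alpha\in\bN^k(\fY)$ put
\[
\|\alpha\|=\sup_{\beta\in\cB^{n-k}}|\deg(\alpha\cdot\beta)|\in[0,+\infty].
\]
\end{Def}

For $\fY=\fX$ this is the dual norm of \cite{DF1}. It is finite on $\BPF^k(\fY)$ by \eqref{eq:bezout}. Since $\cB^{n-k}$ spans $\CbN^{n-k}(\fY)$, norm convergence implies weak convergence, and every Cauchy sequence converges in norm to a Weil b-class. Again by \eqref{eq:bezout},
\begin{equation}\label{eq:module}
\|\alpha\cdot\beta\|\le C_n\|\alpha\|\deg\beta\qquad\text{if }\|\alpha\|<\infty\text{ and }\beta\in\CBPF^l(\fY).
\end{equation}

\begin{prop}\label{prop:order}
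Let $0<k<n$ and $\delta>0$, and put $N=N(n,\delta/2)$. For all $\alpha_1,\dots,\alpha_N\in\cB^k$ and $\beta_1,\dots,\beta_N\in\cB^{n-k}$ there are $i<j$ with
$\deg(\alpha_i\cdot\beta_j)-\deg(\alpha_j\cdot\beta_i)<\delta$.
\end{prop}

\begin{proof}
Suppose not. All the classes are determined on one model $Y$. By Lemma~\ref{lem:elementary}(1) we may assume that they are elementary, at the cost of replacing $\delta$ by $\delta/2$. The varieties, morphisms and line bundles involved are defined over a finitely generated field, so we may assume that the base field is $\C$. Pull everything back to the manifold $\widetilde Y$ of Lemma~\ref{lem:elementary}(3). All intersection numbers, including $\omega^n$, are multiplied by the same degree. This contradicts Theorem~\ref{thm:order}.
\end{proof}

\section{Intersection theory of basepoint free b-classes}\label{sec:inter}

In this section we prove Theorem~\ref{thm:B} and the first two parts of Theorem~\ref{thm:A}. As before, $\fY$ is $\fX$ or $\fX_U$.

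\subsection{Approximation by Cartier b-classes}

\begin{theorem}\label{thm:approx}
The cone $\CBPF^k(\fY)$ is dense in $\BPF^k(\fY)$ for the norm $\|\cdot\|$.
\end{theorem}

\begin{proof}
We follow the double limit argument of \cite{Gr}. We may assume that $0<k<n$. Let $\alpha\in\BPF^k(\fY)$, scaled so that $\deg\alpha<1$. It is the weak limit of a net $(\alpha_i)$ in $\cB^k$. Through the pairing $\langle\gamma,\beta\rangle=\deg(\gamma\cdot\beta)$, we view $\alpha$ and the $\alpha_i$ in the Banach space $\ell^\infty(\cB^{n-k})$. The set $\cB^k$ is convex. By the Hahn--Banach theorem it is therefore enough to prove that $\lambda(\alpha_i)\to\lambda(\alpha)$ for every continuous linear form $\lambda$ on that space.

We may assume that $\lambda$ is positive and $\lambda(1)=1$. Then $\lambda$ is a pointwise limit of convex combinations of evaluations. Our functions are affine on the convex set $\cB^{n-k}$. So, on any finite set of them, $\lambda$ is approximated arbitrarily well by the evaluation at a single point of $\cB^{n-k}$.

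Suppose that $\lambda(\alpha_i)$ does not tend to $\lambda(\alpha)$. After passing to a subnet, there are $\delta>0$ and a sign $\epsilon$ with $\epsilon(\lambda(\alpha_i)-\lambda(\alpha))\ge4\delta$ for all $i$. For $p=1,2,\dots$ choose first a member $\alpha^{(p)}$ of the net and then $\beta^{(p)}\in\cB^{n-k}$ such that
\begin{align*}
|\langle\alpha^{(p)}-\alpha,\beta^{(j)}\rangle|&<\delta&&\text{for } j<p,\\
|\langle\gamma,\beta^{(p)}\rangle-\lambda(\gamma)|&<\delta&&\text{for }\gamma\in\{\alpha,\alpha^{(1)},\dots,\alpha^{(p)}\}.
\end{align*}
For $j<p$, the number $\langle\alpha^{(j)},\beta^{(p)}\rangle$ is within $\delta$ of $\lambda(\alpha^{(j)})$, and $\langle\alpha^{(p)},\beta^{(j)}\rangle$ is within $2\delta$ of $\lambda(\alpha)$. Hence
\[
\epsilon\bigl(\langle\alpha^{(j)},\beta^{(p)}\rangle-\langle\alpha^{(p)},\beta^{(j)}\rangle\bigr)\ge\delta .
\]
The first $N(n,\delta/2)$ pairs, taken in reverse order if $\epsilon=-1$, contradict Proposition~\ref{prop:order}.
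\end{proof}

\subsection{The product}

\begin{theorem}\label{thm:product}
The product of basepoint free Cartier b-classes has a unique extension
\[
\BPF^k(\fY)\times\BPF^l(\fY)\longrightarrow\BPF^{k+l}(\fY)
\]
that is weakly continuous in each variable. It agrees with the usual product when one factor belongs to $\CBPF(\fY)$, and it satisfies
\begin{equation}\label{eq:lipschitz}
\|\alpha\cdot\beta-\alpha'\cdot\beta'\|\le C_n\bigl(\|\alpha-\alpha'\|\deg\beta+\|\beta-\beta'\|\deg\alpha'\bigr).
\end{equation}
It makes the span of the cones $\BPF^k(\fY)$ a commutative and associative graded $\R$-algebra.
\end{theorem}

\begin{proof}
Uniqueness follows from weak density, applied to one variable at a time. For classes in $\CBPF(\fY)$, inequality \eqref{eq:lipschitz} follows from \eqref{eq:module}. Given Weil classes $\alpha$ and $\beta$, use Theorem~\ref{thm:approx} to choose sequences $\alpha_i$ and $\beta_i$ in $\CBPF(\fY)$ converging to them in norm. Their degrees are bounded. By \eqref{eq:lipschitz} the products $\alpha_i\cdot\beta_i$ form a Cauchy sequence, whose limit does not depend on the choices. We call this limit $\alpha\cdot\beta$. It lies in $\BPF^{k+l}(\fY)$, and \eqref{eq:lipschitz} passes to the limit. If $\alpha\in\CBPF^k(\fY)$, we can take $\alpha_i=\alpha$, and we recover the usual product.

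The maps $\beta\mapsto\alpha_i\cdot\beta$ are weakly continuous. By \eqref{eq:lipschitz} they converge in norm to $\beta\mapsto\alpha\cdot\beta$, uniformly on each of the weakly open sets $\{\deg\beta<R\}$. So the limit is weakly continuous.

Commutativity, additivity and positive homogeneity pass to the limit. Since $\alpha_i\cdot\beta_i\to\alpha\cdot\beta$ in norm, both $(\alpha\cdot\beta)\cdot\gamma$ and $\alpha\cdot(\beta\cdot\gamma)$ are the limit of $\alpha_i\cdot\beta_i\cdot\gamma_i$. Finally, an additive and positively homogeneous product on convex cones extends bilinearly to their spans.
\end{proof}

\subsection{Joint continuity for toroidal b-classes}

In this subsection $\fY=\fX_U$, and constants may depend on $X$, $B$ and $\omega$.

\begin{theorem}\label{thm:toroidal}
On $\BPF^k(\fX_U)$ the weak topology and the norm topology agree. Consequently the product of basepoint free Weil toroidal b-classes is jointly continuous.
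\end{theorem}

The proof consists in approximating the intersection pairing by pairings of finite rank. Let $0<k<n$ and $m=n-k$. We call a pair $(Z,Z')$ \emph{admissible} if $Z$ and $Z'$ are effective real cycles on a toroidal model, of dimensions $m$ and $k$ and of degree at most one, which meet all strata properly.

\begin{lemma}\label{lem:rank}
Assume that the base field is $\C$. For every $\varepsilon>0$ there are an integer $r$, a constant $C_\varepsilon$ and, for $t\ge1$, maps $Z\mapsto u_t(Z)$ and $Z'\mapsto u'_t(Z')$ with values in the ball of radius $C_\varepsilon$ in $\C^r$, such that every admissible pair satisfies
\[
\limsup_{t\to\infty}\Bigl|Z\cdot Z'-\sum_{j=1}^ru_t(Z)_j\,u'_t(Z')_j\Bigr|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the logarithmic diagonal.}
Let $P\to X\times X$ be obtained by blowing up successively the mutually transversal centres $B_i\times B_i$, and let $E_i$ be the exceptional divisors. This is a toroidal model of $(X\times X,U\times U)$. Let $\Delta\subseteq P$ be the closure of the diagonal of $U$. It is transversal to all strata: if $z_i$ and $z_i'=z_iw_i$ are the equations of $B_i$ in the two factors, then $\Delta$ is given by $w_i=1$ and by equating the remaining coordinates.

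Over a stratum of codimension $d\ge1$, the fibres of a toroidal modification have dimension less than $d$. Therefore, if a cycle meets all strata properly, its pull-back under such a modification is the class of its strict transform. Let $(Z,Z')$ be admissible on $Y$, and let $S\subseteq P$ be the closure of $(Z\times Z')\cap(U\times U)$. Apply the preceding remark to $Z\times Z'$ and to $\Delta$, on a toroidal model dominating $Y\times Y$ and $P$. The projection formula gives
\begin{equation}\label{eq:diagonal}
Z\cdot Z'=S\cdot\Delta .
\end{equation}

\smallskip
\emph{Step 2: forms representing $\Delta$.}
Choose Hermitian metrics on the $\mathcal O(B_i)$ for which the canonical sections $s_i$ have norm at most one. Let $x_i$ and $y_i$ be the function $-\log\|s_i\|^2\ge0$ on the first and on the second factor of $U\times U$. The forms $\ddc x_i$ and $\ddc y_i$ extend smoothly to $X\times X$. For a function $f$ on $\R^2$ and $t\ge1$, write
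\[
f_{i,t}=t\,f(x_i/t,\,y_i/t).
\]
Let $\mu$ be a regularized minimum on $\R^2$. Thus $\mu$ is smooth and concave, $\mu(a,b)\le\min(a,b)$ with equality if $|a-b|\ge1$, and $\mu(a+c,b+c)=\mu(a,b)+c$. Let $\rho$ be a smooth convex function with $\rho(a)=0$ for $a\le1$ and $\rho(a)=a-2$ for $a\ge3$.

Locally on $P$, the function $\mu_{i,t}$ is the sum of a smooth function and $-\log|z|^2$, where $z$ is an equation of $E_i$. It follows that $\tau_{i,t}=\ddc(\rho\circ\mu)_{i,t}$ extends from $U\times U$ to a smooth form on $P$. It differs from the current $[E_i]$ by $\ddc$ of a function supported in $\{x_i\ge t,\ y_i\ge t\}$. So it is a Thom form of $E_i$ in that neighbourhood.

For $J\subseteq I$ put $B_J=\bigcap_{i\in J}B_i$. By the formula for the cohomology of a blow-up, every class on $P$ is a sum over $J$ of push-forwards from $\bigcap_{i\in J}E_i$ of classes pulled back from $B_J\times B_J$. Hence there are smooth forms $\Psi_J$ on $X\times X$, closed near $B_J\times B_J$, such that for all large $t$ the form
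\[
\Phi_t=\sum_{J\subseteq I}\Psi_J\wedge\bigwedge_{i\in J}\tau_{i,t}
\]
is closed and represents $\Delta$. By \eqref{eq:diagonal}, $Z\cdot Z'=\int_S\Phi_t$.

\smallskip
\emph{Step 3: cutting off.}
Denote also by $\omega$ a K\"ahler form in the class $\omega$, and put $\omega_2=\omega\oplus\omega$. If $f$ is smooth and convex with bounded gradient, then $\ddc f_{i,t}\ge-C\omega_2$ on $U\times U$, uniformly in $t$. Let $H=\rho\circ\mu-2\mu$. The functions $H\pm\rho\circ\mu$ are convex, because $\mu$ is concave and $a\mapsto\rho(a)-a$ is convex and nonincreasing. So, for a large constant $C_0$, the smooth forms
\[
\Theta_t=C_0\,\omega_2+\sum_i\ddc H_{i,t}
\]
on $P$ satisfy $\Theta_t\ge\omega_2\pm\tau_{i,t}$ for all $i$, as well as $\Theta_t\ge\omega_2$. In particular $|\Phi_t|\le C\,\Theta_t^n$ as measures on $S$. Since $H+\min$ is bounded on the positive quadrant, we have $\Theta_t=\Theta_1+\ddc\psi_t$, where $\psi_t$ is smooth on $P$ and $|\psi_t|\le Ct$. The common class of the $\Theta_t$ is $C_0\omega_2-\sum E_i$. It is nef, and no component of $S$ lies in any $E_i$. Hence
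\begin{equation}\label{eq:mass}
\int_S\omega_2\wedge\Theta_1^{n-1}\le C_0^{n-1}\int_S\omega_2^n\le C.
\end{equation}

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $g$ be a smooth convex function on $[0,\infty)$ with $g''\ge1$ on $[0,2]$, and constant on $[3,\infty)$. For $s\ge1$ put
\[
\chi_s=\prod_i\chi(x_i/s)\,\chi(y_i/s),\qquad\Omega_s=C_0\,\omega+\sum_i\ddc\bigl(s\,g(x_i/s)\bigr).
\]
If $C_0$ is large, $\Omega_s$ is a K\"ahler form on $X$ in the class $C_0\omega$, with $\Omega_s\ge\omega$ and
\begin{equation}\label{eq:gradient}
|\partial x_i|_{\Omega_s}\le C\sqrt s\qquad\text{on }\{x_i\le2s\}.
\end{equation}
It follows that $\pm\ddc\chi_s\le(C/s)\,(\Omega_s\oplus\Omega_s)$. Take $s=Rt$ with $R\ge1$. By Stokes' formula,
\[
\int_S(1-\chi_s)\,\Theta_t^n=\int_S(1-\chi_s)\,\Theta_1^n-\sum_{j=0}^{n-1}\int_S\psi_t\,\ddc\chi_s\wedge\Theta_t^j\wedge\Theta_1^{n-1-j}.
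\]
The first term on the right tends to $0$ as $t\to\infty$. By \eqref{eq:mass}, the sum is at most $C/R$ in absolute value. We can thus fix $R$, depending on $\varepsilon$ but not on $(Z,Z')$, such that
\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}\Bigl|Z\cdot Z'-\int_S\chi_{Rt}\,\Phi_t\Bigr|\le\varepsilon/2 .
\end{equation}

\smallskip
\emph{Step 4: separating the variables.}
By the chain rule, $\chi_{Rt}\Phi_t$ is a finite sum of terms
\[
\chi_{Rt}\;F(x/t,y/t)\;\Psi\wedge\zeta_t ,
\]
where $\zeta_t$ is a product of some of the forms $t^{-1/2}\partial x_i$, $t^{-1/2}\partial y_i$ and their conjugates, $F$ is a continuous function on the cube $[0,2R]^{I}\times[0,2R]^{I}$, and $\Psi$ is a smooth form on $X\times X$. Neither $F$ nor $\Psi$ depends on $t$. The factors $\chi_{Rt}$ and $\zeta_t$ are already products of a factor on each copy of $U$. By \eqref{eq:gradient}, on the support of $\chi_{Rt}$ these factors are bounded for the metric $\Omega_{Rt}$, uniformly in $t$.

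By the Stone--Weierstrass theorem, $F$ and $\Psi$ are uniform limits of finite sums of products of the same kind. So, for any $\varepsilon'>0$, there are continuous forms $a_{j,t}$ and $b_{j,t}$ with compact support in $U$ such that
\[
\Bigl|\chi_{Rt}\Phi_t-\sum_{j=1}^r\mathrm{pr}_1^*a_{j,t}\wedge\mathrm{pr}_2^*b_{j,t}\Bigr|_{\Omega_{Rt}\oplus\Omega_{Rt}}\le\varepsilon',
\]
where $r$ does not depend on $t$, and $|a_{j,t}|_{\Omega_{Rt}}$ and $|b_{j,t}|_{\Omega_{Rt}}$ are bounded uniformly in $t$. The volumes of $Z$ and $Z'$ for $\Omega_{Rt}$ are at most $C$, since their degrees are at most one. Put $u_t(Z)_j=\int_Za_{j,t}$ and $u'_t(Z')_j=\int_{Z'}b_{j,t}$. For $\varepsilon'$ small, the lemma follows from \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toroidal}]
We may assume that $0<k<n$. We first show that $\cB^k$ is totally bounded. Embed a finitely generated field of definition of $(X,B,\omega)$ in $\C$. This embedding extends to a field of definition of any finite set of cycles, so we can apply Lemma~\ref{lem:rank} to such a set, with constants that do not depend on it.

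Let $\alpha_1,\dots,\alpha_q\in\cB^k$, and suppose that for all $i\ne j$ there is $\beta_{ij}\in\cB^m$ with $|(\alpha_i-\alpha_j)\cdot\beta_{ij}|>3\varepsilon$. By Lemma~\ref{lem:elementary}, after a small perturbation these classes are represented by cycles $Z_i$ and $Z'_{ij}$ on one toroidal model, of degree at most one and meeting all strata properly. For $t$ large, Lemma~\ref{lem:rank} shows that the vectors $u_t(Z_i)$ are at mutual distance at least $\varepsilon/C_\varepsilon$. They lie in a ball of radius $C_\varepsilon$ in $\C^r$, so $q$ is bounded in terms of $\varepsilon$.

The norm closure of $\cB^k$ is therefore compact. The weak topology on it is Hausdorff and coarser than the norm topology, so the two agree. By Theorem~\ref{thm:approx}, this closure contains the weakly open subset $\{\deg<1\}$ of $\BPF^k(\fX_U)$. The first assertion follows by scaling, and the second follows from \eqref{eq:lipschitz}.
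\end{proof}

\section{Applications and examples}\label{sec:appl}

We finish the proof of Theorem~\ref{thm:A}, relate our product to the known one for divisors, and show that two natural strengthenings of Theorem~\ref{thm:product} are false.

\subsection{Monge--Amp\`ere measures}

A toroidal b-divisor $\D$, in the sense of \cite{BB}, is a family of real divisors supported on the boundaries of the toroidal models and compatible under push-forward. It corresponds to the conical function $g_{\D}$ on the rational points of $|\Pi|$ whose value at a primitive vector is the coefficient of the associated prime divisor. This is the negative of the function $\phi_{\D}$ of \cite{BB}. The Cartier toroidal b-divisors correspond to the functions that are piecewise linear on a rational subdivision. The nef Weil toroidal b-divisors are the pointwise limits of nef Cartier ones. Recall that $\Sph=\{g_B=1\}\subseteq|\Pi|$.

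If a net of nef Cartier toroidal b-divisors $\D_i$ converges to $\D$, then $g_{\D}$ extends continuously to $|\Pi|$ and $g_{\D_i}\to g_{\D}$ uniformly on $\Sph$. This is proved in \cite[\S4.4]{BB} under additional assumptions on $B$. They hold after enlarging $B$ \cite[\S3.4]{BB}, and the general case follows by composing the functions with the retraction of the enlarged complex onto $|\Pi|$.

Uniform convergence means that $-\varepsilon B\le\D_i-\D_j\le\varepsilon B$ for large $i$ and $j$, and then $\|\D_i-\D_j\|\le\varepsilon\|B\|$. Here $\|B\|<\infty$, because $B$ is a difference of ample divisors. So the classes of the $\D_i$ converge in norm to an element of $\BPF^1(\fY)$ that depends only on $\D$. We denote it by $\D$ as well.

\begin{theorem}\label{thm:MA}
Let $\alpha_1,\dots,\alpha_r$ be basepoint free Weil b-classes on $\fY$ whose codimensions add up to $n-1$. There is a unique positive Radon measure $\mu_{\alpha_1,\dots,\alpha_r}$ on $\Sph$ such that
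\[
\D\cdot\alpha_1\cdots\alpha_r=\int_{\Sph}g_{\D}\,d\mu_{\alpha_1,\dots,\alpha_r}
\]
for every toroidal b-divisor $\D$ that is Cartier or nef. The measure depends weakly continuously on each $\alpha_j$. If $\fY=\fX_U$, it is jointly continuous in $(\alpha_1,\dots,\alpha_r)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:product}, $\gamma=\alpha_1\cdots\alpha_r$ lies in $\BPF^{n-1}(\fY)$. So it is nonnegative on effective Cartier b-divisors, and $g_{\D}\mapsto\D\cdot\gamma$ is a positive linear form on the piecewise linear functions on $\Sph$. These functions include the constants and are dense in $C^0(\Sph)$. The Riesz representation theorem gives a unique measure, of mass $B\cdot\gamma$, for which the formula holds when $\D$ is Cartier. For nef $\D$, apply it to the $\D_i$ above and pass to the limit on both sides.

The integral of each piecewise linear function, and in particular the total mass, is weakly continuous in $\gamma$. Hence so is the measure. The last two assertions now follow from Theorems~\ref{thm:product} and~\ref{thm:toroidal}.
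\end{proof}

\subsection{Comparison with products of nef b-divisors}

Dang and Favre \cite{DF2} show that every $\alpha\in\BPF^1(\fX)$ is the limit of a sequence of nef Cartier classes $\alpha_i$ with $\alpha_i-\alpha_{i+1}$ pseudoeffective. Their product is continuous along such decreasing sequences.

\begin{prop}
For nef b-divisor classes, the product of Theorem~\ref{thm:product} agrees with that of Dang and Favre.
\end{prop}

\begin{proof}
The weak closure of $\cB^{n-1}$ is compact, by \eqref{eq:bezout} and Tychonoff's theorem. On it, the continuous functions $\beta\mapsto\alpha_i\cdot\beta$ decrease. By separate continuity they converge pointwise to $\beta\mapsto\alpha\cdot\beta$, and this limit is continuous. Dini's theorem gives $\|\alpha_i-\alpha\|\to0$. By \eqref{eq:lipschitz}, our product is also continuous along decreasing sequences.
\end{proof}

\subsection{Two examples}

\begin{exa}\label{ex:joint}
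The product on $\fX$ is not jointly continuous. For $p\in X$, let $E_p$ be the exceptional divisor of the blow-up of $p$. The Cartier b-divisor $L_p=\omega-E_p$ is nef, since $\omega$ is very ample. Let $p$ run through a net that eventually leaves every proper closed subset of $X$. If a model is isomorphic to $X$ near $p$ and $0<k<n$, then the incarnation of $L_p^k$ on it is $\omega^k$. Hence $L_p^k\to\omega^k$ and $L_p^{n-k}\to\omega^{n-k}$ weakly, whereas
\[
L_p^k\cdot L_p^{n-k}=\omega^n-1 .
\]
\end{exa}

\begin{exa}\label{ex:diverge}
The product $\alpha\cdot\beta$ is not the limit of the products $\alpha_Y\cdot\beta_Y$ of the incarnations. Let $X=\PP^4$ with the hyperplane class $\omega$. Enumerate the lines $\Gamma_1,\Gamma_2,\dots$ defined over $\Q$, let $E_j$ be the exceptional divisor of the blow-up of $\Gamma_j$, and put
\[
\alpha=\sum_{j\ge1}2^{-j}(\omega-E_j)^2 .
\]
The series converges in norm, so $\alpha\in\BPF^2(\fX)$. Given a model $Y_0$, choose a line $\Gamma_j$ meeting the open set over which $Y_0\to X$ is an isomorphism. Let $Y$ be the blow-up of $Y_0$ at $N$ points $p_i$ of $\Gamma_j$ in that open set, and let $P_i$ be the class of a plane in the exceptional divisor over $p_i$. Then $P_i^2=-1$ and
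\[
\alpha_Y=\alpha_{Y_0}-\sum_i(\alpha\cdot P_i)\,P_i .
\]
The number $(\omega-E_{j'})^2\cdot P_i$ is $1$ if $p_i\in\Gamma_{j'}$ and $0$ otherwise. Therefore $\alpha\cdot P_i\ge2^{-j}$, and
\[
\alpha_Y^2\le\alpha_{Y_0}^2-4^{-j}N .
\]
Thus $\alpha_Y^2$ is unbounded below on the models over any given $Y_0$, while Theorem~\ref{thm:product} gives $0\le\alpha^2<\infty$.
\end{exa}

\begin{thebibliography}{DELV11}

\bibitem[Alu05]{Al} P.~Aluffi, \emph{Modification systems and integration in their Chow groups}, Selecta Math. 11 (2005).

\bibitem[Bot19]{Bo} A.~M.~Botero, \emph{The convex-set algebra and the toric b-Chow group}, arXiv:1909.08262.

\bibitem[BB22]{BB} A.~M.~Botero and J.~I.~Burgos Gil, \emph{Toroidal b-divisors and Monge--Amp\`ere measures}, Math. Z. 300 (2022), arXiv:2004.14045.

\bibitem[BFJ08]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. 44 (2008).

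\bibitem[BKK16]{BKK} J.~I.~Burgos Gil, J.~Kramer and U.~K\"uhn, \emph{The singularities of the invariant metric on the Jacobi line bundle}, in: Recent advances in Hodge theory, Cambridge Univ. Press, 2016.

\bibitem[Che21]{Ch} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. 225 (2021).

\bibitem[Dan20]{Da} N.-B.~Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020).

\bibitem[DF21]{DF1} N.-B.~Dang and C.~Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. 194 (2021), arXiv:2006.10262.

\bibitem[DF22]{DF2} N.-B.~Dang and C.~Favre, \emph{Intersection theory of nef b-divisor classes}, Compos. Math. 158 (2022), arXiv:2007.04549.

\bibitem[DELV11]{DELV} O.~Debarre, L.~Ein, R.~Lazarsfeld and C.~Voisin, \emph{Pseudoeffective and nef classes on abelian varieties}, Compos. Math. 147 (2011).

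\bibitem[Dem12]{De} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, Institut Fourier, 2012.

\bibitem[FM24]{FM} H.~Fang and B.~Ma, \emph{On a fully nonlinear elliptic equation with differential forms}, Adv. Math. 454 (2024), arXiv:2309.15451.

\bibitem[FL17]{FL} M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. 4 (2017).

\bibitem[FS97]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

\bibitem[Gro52]{Gr} A.~Grothendieck, \emph{Crit\`eres de compacit\'e dans les espaces fonctionnels g\'en\'eraux}, Amer. J. Math. 74 (1952).

\bibitem[HLP52]{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge Univ. Press, 1952.

\bibitem[Mum77]{Mu} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\bibitem[Xia26a]{Xi1} M.~Xia, \emph{Transcendental b-divisors I: Correspondence with currents}, arXiv:2603.14348.

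\bibitem[Xia26b]{Xi2} M.~Xia, \emph{Transcendental b-divisors II: Monotonicity theorem}, arXiv:2603.14362.

\bibitem[Yau78]{Ya} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\bibitem[Zha96]{Zh} S.~Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996).

\end{thebibliography}

\end{document}
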